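# The sharp tube probability of nodal lines: random waves versus short-range fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a nodal line of a Gaussian random field follows a closed reference curve inside a tube of fixed width. The curves are circles of radius $R$ and their bounded deformations. Foltin, Gnutzmann and Smilansky replaced this probability by a mean-field expression, whose logarithm on circles is linear in $R$ both for monochromatic random waves and for a short-range field. We prove that the true probability separates the two ensembles. For the short-range field its logarithm is always of order $-R$. For random waves the probability is exactly zero unless the minimal width of the curve obeys a quantization rule. When the rule holds, the logarithm is of order $-R$ for curves of nearly constant width and of order $-R^{3/2}$ otherwise. For moderate deformations we find the coefficient of $R^{3/2}$ exactly.

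## 1. Introduction

The nodal lines of a chaotic wavefunction resemble the cluster boundaries of critical percolation. Blum *et al* [1] proposed the number of nodal domains as a signature of quantum chaos, and Bogomolny and Schmit [2] predicted its statistics from an uncorrelated percolation model. They later argued that the slowly decaying correlations of wavefunctions are harmless on large scales because they oscillate [3]. For a short-range field, Beffara and Gayet [4] proved crossing estimates of percolation type. We ask which properties of nodal lines do feel the long-range correlations.

We set the wavenumber to $k=1$. Berry's monochromatic random wave [5] is the Gaussian solution of $(\nabla^2+1)\Phi=0$ given by

$$\Phi(r,\theta)=\sum_{m\in\mathbb Z}A_mJ_m(r)e^{im\theta}.\tag{1}$$

Here $J_m$ stands for $J_{|m|}$ and $A_{-m}=\overline{A_m}$. The $A_m$ with $m\ge0$ are independent standard Gaussians, real for $m=0$ and complex otherwise. The correlation function is $G_1(r)=J_0(r)$. We compare this ensemble with the short-range one defined by $G_0(r)=\exp(-r^2/4)$.

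Fix a smooth $2\pi$-periodic function $p$. The tube of half-width $d$ about the reference curve $r=R+p(\theta)$ is

$$T=\{|u|<d\},\qquad u=r-R-p(\theta).$$

A *circuit* is a closed nodal line which lies in $T$ and encloses the origin. We write $P_1$ and $P_0$ for the probability of a circuit in the random wave and in the short-range ensemble.

Sharp tube probabilities were introduced by Foltin, Gnutzmann and Smilansky [6], who considered them analytically out of reach. They studied instead the variable $X=\frac12\oint\Phi^2\,ds$ on a circle. For random waves its $\nu$th cumulant grows like $R\log R$ for $\nu=2$ and like $R^{(1+\nu)/3}$ for $\nu>2$, against $R$ in the short-range case. However, their approximation to the tube probability, a Laplace transform of $X$, has a logarithm of order $-R$ in both ensembles. They concluded that the shape probability is a poor probe of long-range correlations. We know of no later treatment of the sharp tube; see the review [7].

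We treat the sharp tube without approximation and reach the opposite conclusion. The short-range field always obeys the perimeter law $-\log P_0\asymp R$ (Theorem 3). For random waves, a circular tube admits a circuit if and only if it contains a zero of $J_0$. For a thin tube we then have $\log P_1=-2R\log(1/\delta)+O(R)$, where $\delta$ is the distance from this zero to the nearer wall (Theorem 1).

For a general $p$, put

$$b(\theta)=\tfrac12[p(\theta)+p(\theta+\pi)],\qquad b_-=\min b,\qquad b_+=\max b.$$

The width of the reference curve in the direction $\theta$ is $2R+2b(\theta)+o(1)$. Let $R$ run through the zeros of $J_0$, with $d<\pi/2$ and $|b_-|\le\pi/2$. Our main result, Theorem 2, is that for large $R$

$$-\log P_1\ \begin{cases}=\infty,& |b_-|>d,\\ \asymp R,& -d<b_-\le b_+<d,\\ \asymp R^{3/2},& |b_-|<d<b_+.\end{cases}$$

In the last case we also obtain the leading coefficient when $b_+<\pi-d$, for all but countably many $d$.

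Several ingredients have precedents. Kow, Salo and Shahgholian [8] used Green's identity to show that Helmholtz solutions change sign on the nodal circles of $J_0$. We use the same identity on an unknown nodal line. Our lower bounds follow the barrier method of Nazarov and Sodin [9], and the radial mode of (1) was used in this way in [10]. The decay estimate of section 4 is modelled on Agmon's [11], and the wave packets are windowed Fourier expansions as in [12].

Section 2 derives exact identities for a circuit. Section 3 treats circles, section 4 deformed circles, and section 5 the short-range ensemble. The letters $C,c$ denote positive constants which depend neither on $R$ nor on the realization of $\Phi$.

## 2. The probability of a nodal line shape

In both ensembles, $\Phi$ and $\nabla\Phi$ almost surely have no common zero (Bulinskaya's lemma [13]). The nodal lines are therefore smooth and disjoint. In particular, there is a circuit whenever $\Phi$ is positive on one wall of $T$ and negative on the other.

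Let $\gamma$ be a circuit of the random wave and $\Omega$ its interior. The normal derivative of $\Phi$ has constant sign along $\gamma$. Define the *flux measure* $d\mu=|\nabla\Phi|\,ds$ on $\gamma$, with total mass $|\mu|>0$. Green's identity gives, for smooth $w$ and with a fixed sign $\sigma$,

$$\sigma\int w\,d\mu=\int_\Omega\Phi\,(\nabla^2+1)w.\tag{2}$$

Hence every entire Helmholtz solution $v$ satisfies

$$\int v\,d\mu=0.\tag{3}$$

Now let $y$ be any solution of Bessel's equation of order $m$ on $r>0$. Apply Green's identity to $y(r)e^{-im\theta}$ between $\gamma$ and a small circle about the origin. This gives

$$\sigma\int y(r)e^{-im\theta}\,d\mu=2\pi A_m\,\rho\,\big[J_m(\rho)y'(\rho)-y(\rho)J_m'(\rho)\big].\tag{4}$$

The right side does not depend on $\rho$.

**Proposition 1 (selection rule).** *Let $v$ be a real entire Helmholtz solution. If $v$ has no zero in $T$, then $P_1=0$. If $v$ has opposite signs on two simple closed curves in $T$ which enclose the origin, then $P_1>0$.*

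*Proof.* The first claim follows from (3). The Fourier–Bessel series of $v$ converges locally uniformly. So by (1), $\Phi$ is as close to $v$ on $\overline T$ as we wish with positive probability. This gives the second claim. ∎

We need two Gaussian inequalities. Let $\|h\|$ denote the Cameron–Martin norm. For a symmetric set $K$ one has $\mathbb P(\Phi-h\in K)\ge e^{-\|h\|^2/2}\,\mathbb P(\Phi\in K)$ [14]. So, in either ensemble, if $\pm h\ge\kappa(\theta)>0$ on the walls $u=\pm d$, then

$$\mathbb P(\text{circuit})\ge e^{-\|h\|^2/2}\ \mathbb P\big(|\Phi|<\kappa(\theta)\text{ on }\overline T\big).\tag{5}$$

For random waves, with $e_\omega=(\cos\omega,\sin\omega)$, the function $h(x)=\mathrm{Re}\int_0^{2\pi}a(\omega)e^{ix\cdot e_\omega}d\omega$ has $\|h\|^2\le2\pi\int|a|^2$.

Next, symmetric convex events are positively correlated under a centred Gaussian measure [15]. Covering $\overline T$ by $O(R)$ unit discs, we get for each constant $\kappa>0$

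$$\mathbb P\big(|\Phi|<\kappa\text{ on }\overline T\big)\ge e^{-CR}.\tag{6}$$

## 3. The probability of circular nodal lines

In a circular tube, (3) will force $\mu$ to concentrate near a nodal circle of $J_0$. We first estimate the cost of this.

**Lemma 1.** *Let $j$ be a large zero of $J_0$ and $N=2\lfloor j\rfloor+1$. There is a Gaussian vector $(f_1,\dots,f_N)$, independent of $A_0$, with the following properties.*

*(i) Every circuit in $|r-j|\le C_0$ satisfies $\sum_l|f_l|\le C\int|r-j|\,d\mu$, where $C$ depends only on $C_0$.*

*(ii) If $0<\delta\le1$ and $j\ge j_0(\delta)$, then $\mathbb P(\sum_l|f_l|\le tN)\le(Ct)^N$ for all $t\ge\delta$, with an absolute constant $C$.*

*Proof.* Let $w$ be even and smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put

$$f(\theta)=\sum_mw(m/j)A_mJ_m(j)e^{im\theta},\qquad f_l=f(2\pi l/N).$$

Since $J_0(j)=0$, the coefficient $A_0$ does not occur.

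(i) Let $y(r;t)$ solve $y''+y'/r+(1-t^2j^2/r^2)y=0$ with $y(j)=0$ and $y'(j)=1$. By (4),

$$f(\theta)=\frac{\sigma}{2\pi j}\int K_r(\theta-\theta')\,d\mu(r,\theta'),\qquad K_r(\theta)=\sum_mw(m/j)\,y(r;m/j)\,e^{im\theta}.$$

For $|t|\le2$ and $|r-j|\le C_0$, the function $y$ and its first two $t$-derivatives are $O(|r-j|)$. Two summations by parts give $|K_r(\theta)|\le Cj|r-j|(1+j|\theta|)^{-2}$ for $|\theta|\le\pi$. Summing over the $N$ sample points proves (i).

(ii) Let $\xi_1,\dots,\xi_N$ be further independent centred Gaussians of variance $\delta^2$. Then $\sum|\xi_l|\le2\delta N$ with probability at least $1/2$. The covariance of $(f_l+\xi_l)$ is circulant, and its eigenvalues are at least $NJ_m(j)^2+\delta^2$, $|m|\le j$. The $\ell^1$ ball of radius $3tN$ has volume $(6tN)^N/N!$. Bounding the Gaussian density by its maximum gives

$$\mathbb P\Big(\sum_l|f_l|\le tN\Big)\le2(6et)^N\prod_{|m|\le j}\big(NJ_m(j)^2+\delta^2\big)^{-1/2}.\tag{7}$$

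Choose $\epsilon>0$ with $\epsilon\log\delta^{-2}\le1$. For $0\le m\le(1-\epsilon)j$, Debye's formula [16] gives

$$NJ_m(j)^2\ge\cos^2\Theta_m-o(1),\qquad \Theta_m=\sqrt{j^2-m^2}-m\arccos(m/j)-\pi/4.$$

In this range $\partial_m^2\Theta_m\asymp1/j$. Van der Corput's second derivative test [17] then gives $\sum_me^{2in\Theta_m}=O(\sqrt j)$ for each integer $n\ne0$. So the $\Theta_m$ equidistribute modulo $\pi$, and the average of $\log(\cos^2\Theta_m+\delta^2/2)$ tends to a limit which is at least $-\log4$. Each remaining factor in (7) is at most $1/\delta$. The product is therefore at most $C^N$. ∎

**Theorem 1.** *Let $p=0$ and $0<d<R$.*

*(a) $P_1>0$ if and only if $J_0$ has a zero in $(R-d,R+d)$.*

*(b) Let $d\le1$, let $j$ be such a zero, and put $\delta=d-|R-j|$. There is an absolute constant $C$ such that, for $R\ge R_0(\delta)$,*

$$\big|\log P_1+2R\log(1/\delta)\big|\le CR.$$

*Proof.* Part (a) is Proposition 1 with $v=J_0(r)$, whose zeros are simple.

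*Upper bound.* Let $y^*$ and $y$ solve Bessel's equation of order zero, with Cauchy data $(1,0)$ at $R$ and $(0,1)$ at $j$ respectively. On $T$ we have $y^*=\cos(r-R)+o(1)\ge1/2$. Since $J_0'(R)=O(R^{-1/2})$, equation (4) gives $|\mu|\le C\sqrt R\,|A_0|$.

The function $y$ is a multiple of $J_0$, so $\int y\,d\mu=0$. Hence the two sides of the circle $r=j$ contribute equally to $\int|y|\,d\mu$. On $T$ the function $y$ is comparable to $r-j$, and on one of the two sides $|r-j|<\delta$. Therefore

$$\int|r-j|\,d\mu\le C\delta|\mu|\le C\delta\sqrt R\,|A_0|.$$

Condition on $A_0$ and apply Lemma 1. This yields

$$P_1\le(C\delta)^N\,\mathbb E\big(1+|A_0|/\sqrt R\big)^N\le2(C\delta)^Ne^{N^2/(2R)},$$

where $N=2R+O(1)$.

*Lower bound.* Apply (5) to the annulus $|r-j|<\delta$, with $h=\pm2\sqrt R\,J_0(r)$ and $\kappa=\delta$. Here $\|h\|^2=4R$.

Put $\epsilon=1/\log(e/\delta)$ and write $\Phi=\Phi'+\Phi''$, where $\Phi'$ contains the modes $|m|\le(1+\epsilon)R$. The other Bessel functions are exponentially small in $|m|$ on $\overline T$. So $\sup_T|\Phi''|<\delta/2$ with probability at least $1/2$.

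The field $\Phi'$ depends on $n\le2(1+\epsilon)R+1$ real coefficients, whose density decreases along rays. Hence

$$\mathbb P(\sup_T|\Phi'|\le\delta/2)\ge(\delta/2)^n\,\mathbb P(\sup_T|\Phi'|\le1)\ge(\delta/2)^n\,\mathbb P(\sup_T|\Phi|\le1).$$

The last step is Anderson's inequality: adding an independent term to a centred Gaussian vector cannot increase the probability of a symmetric convex set [14]. Now (6) and the choice of $\epsilon$ finish the proof. ∎

We add two remarks. First, for $d<\pi/2$ a fraction $1-2d/\pi$ of all large radii is strictly forbidden. The mean-field expression of [6] is always positive and cannot see this. On the allowed radii, (7) with $t=\delta$ is essentially the determinant of [6], but its width parameter is of order $\delta^2$ rather than $d^3$.

Second, the proof of (a) extends to ellipses of any eccentricity. In elliptic coordinates take $v=\mathrm{Ce}_0(\xi)\,\mathrm{ce}_0(\eta)$. The Mathieu function $\mathrm{ce}_0$ has no zeros. So the region between two confocal ellipses admits a circuit exactly when it contains a zero of $\mathrm{Ce}_0$.

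## 4. The random wave case: deformed circles

In this section $0<d<\pi/2$ and $R$ runs through the zeros of $J_0$. Thus $R=n\pi-\pi/4+o(1)$ with $n$ an integer.

### 4.1. Waves with an exponential profile

One family of solutions provides both test functions for (3) and barriers for (5). For a real $2\pi$-periodic function $\psi$, define the detuning

$$D_\psi=b-\tfrac12\psi'^2.$$

**Lemma 2.** *For each real trigonometric polynomial $\psi$ there are real entire Helmholtz solutions $V_\psi$, depending on $R$, such that uniformly on $\overline T$*

$$V_\psi=\sum_{\vartheta\in\{\theta,\,\theta+\pi\}}e^{-\sqrt R\,\psi(\vartheta)}\big[\sin\big(u+D_\psi(\vartheta)\big)+o(1)\big].\tag{8}$$

*If $\psi\ge0$, then $\|V_\psi\|^2\le2\pi R$.*

*Proof.* Let $\chi$ be a real trigonometric polynomial with $\chi(\theta+\pi)=-\chi(\theta)$, and put

$$V_\psi=(-1)^n\sqrt{\frac R{2\pi}}\ \mathrm{Re}\int_0^{2\pi}\exp\big(ir\cos(\omega-\theta)-\sqrt R\,\psi(\omega)+i\chi(\omega)\big)\,d\omega.$$

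The norm bound is immediate. Deform the contour to $\omega=\theta+t-i\sin t$, with $-\pi/2\le t\le3\pi/2$. There $|e^{ir\cos(\omega-\theta)}|\le e^{-r\sin^2t}$.

On $|t|\le\pi/2$, substitute $t=s/\sqrt R$ and extract the factor $e^{ir-\sqrt R\psi(\theta)+i\chi(\theta)}$. What remains of the integrand is bounded by $Ce^{-cs^2+C|s|}$ and tends to $e^{-s^2-(1-i)\psi'(\theta)s}$. The convergence is uniform in $\theta$ and in bounded $r-R$. By dominated convergence, this half of the integral equals

$$\sqrt{2\pi/R}\ e^{-\sqrt R\psi(\theta)}\big[e^{i(r-\pi/4+\chi(\theta)-\psi'(\theta)^2/2)}+o(1)\big].$$

The other half is the complex conjugate of the same expression, with $\psi(\cdot+\pi)$ in place of $\psi$. Finally, let $\chi$ tend to $b-p$ sufficiently slowly as $R\to\infty$, and insert $r=R+p+u$. This gives (8). ∎

We shall obtain profiles as follows. Let $s\ge0$ be continuous and $\pi$-periodic, with $s(\theta_0)=0$. Then

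$$\psi(\theta)=\Big|\int_{\theta_0}^\theta s\,\Big|,\qquad|\theta-\theta_0|\le\pi,\tag{9}$$

defines a $2\pi$-periodic $C^1$ function with $|\psi'|=s$. Its Fejér means are nonnegative trigonometric polynomials which converge to it in $C^1$. We pass to them whenever we apply Lemma 2.

### 4.2. The cost of an exponentially small field

For a continuous weight $\lambda\ge0$ on the circle, define

$$I[\lambda]=\frac1{4\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}\max\{\lambda(\theta),\lambda(\theta')\}\,\Big|\sin\frac{\theta-\theta'}2\Big|\,d\theta\,d\theta'.\tag{10}$$

This is an integral over the chords of the unit circle. The chord with direction $\omega$ and impact parameter $t$ ends at the angles $\omega+\arcsin t$ and $\omega+\pi-\arcsin t$. Let $M(\omega,t)$ be the larger value of $\lambda$ at these two ends. For $|t|>1$, set $M(\omega,t)=M(\omega,\operatorname{sgn}t)$. A change of variables gives

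$$I[\lambda]=\frac1\pi\int_0^\pi\!\!\int_{-1}^1M(\omega,t)\,dt\,d\omega.\tag{11}$$

We now attach wave packets to the chords. Fix $0<\epsilon<1/2$ and then a large integer $L$. Put $\ell=\pi/L$ and $\omega_l=(l-\frac12)\ell$ for $1\le l\le L$. Let $\zeta_l$ be a real window supported in $|\omega-\omega_l|\le3\ell/4$, with $|\zeta_l^{(q)}|\le C^{q+1}(q!)^{3/2}$ for all $q$ (Gevrey class $3/2$). For real $m$ define

$$v_{lm}(x)=\int\zeta_l(\omega)\,e^{i(x\cdot e_\omega-m\omega)}\,d\omega.$$

The phase has derivative $r\sin(\theta-\omega)-m$. If its modulus is at least $c(r+|m|)$ throughout the window, then

$$|v_{lm}|+|\nabla v_{lm}|\le Ce^{-c'(r+|m|)^{2/3}}.\tag{12}$$

To see this, take the phase divided by $r+|m|$ as the integration variable. This analytic substitution preserves the Gevrey bounds uniformly. Then integrate by parts a small multiple of $(r+|m|)^{2/3}$ times.

In particular, for $|m|\le2R$ we have $v_{lm}=O(e^{-cR^{2/3}})$ on $\overline T$ unless

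$$|\sin(\theta-\omega_l)-m/R|\le\ell.\tag{13}$$

This error is negligible compared with $e^{-C\sqrt R}$ for any $C$. We abbreviate $M_{lm}=M(\omega_l,m/R)$.

**Lemma 3.** *For every constant $\kappa>0$,*

$$\liminf R^{-3/2}\log\mathbb P\big(|\Phi|<\kappa e^{-\sqrt R\lambda(\theta)}\text{ on }\overline T\big)\ge-I[\lambda].$$

*Proof.* Take windows supported in the intervals of length $\ell'=(1+\epsilon)\ell$ centred at the $\omega_l$, with $\sum_l\sum_{q\in\mathbb Z}\zeta_l(\omega+q\pi)^2=1$. Parseval's identity on each interval shows that

$$\Phi=(\pi\ell')^{-1/2}\sum_l\sum_{m\in(2\pi/\ell')\mathbb Z}\mathrm{Re}\,(c_{lm}v_{lm})$$

has covariance $G_1$. Here all real and imaginary parts of the $c_{lm}$ are independent standard Gaussians. Impose the conditions

$$|c_{lm}|\le R^{-2}e^{-\sqrt R(M_{lm}+\epsilon)}\ \text{ for }|m|\le(1+\epsilon)R,\qquad|c_{lm}|\le|m|\ \text{ otherwise}.$$

Consider a point of $\overline T$. By (12), the terms with $|m|>(1+\epsilon)R$ and those violating (13) sum to $O(e^{-cR^{2/3}})$. There are $O(R)$ other terms. For these, if $L$ is large, uniform continuity gives

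$$\lambda(\theta)\le M(\omega_l,\sin(\theta-\omega_l))\le M_{lm}+\epsilon.$$

Hence $|\Phi|\le CR^{-1}e^{-\sqrt R\lambda(\theta)}$.

The conditions with $|m|>(1+\epsilon)R$ all hold with probability tending to one. Also $\mathbb P(|c_{lm}|\le t)\ge t^2/3$ for $t\le1$. So the logarithm of the probability is at least

$$-2\sqrt R\sum_l\sum_{|m|\le(1+\epsilon)R}(M_{lm}+\epsilon)-O(R\log R).$$

This is a Riemann sum for (11). Let $R\to\infty$, then $L\to\infty$, then $\epsilon\to0$. ∎

**Lemma 4.** *Suppose that for every $\epsilon>0$ and all large $R$, every circuit satisfies*

$$\int e^{\sqrt R\lambda(\theta)}\,d\mu\le e^{\epsilon\sqrt R}\,|\mu|.\tag{14}$$

*Then $\limsup R^{-3/2}\log P_1\le-I[\lambda]$.*

*Proof.* Take $\ell<\epsilon/2$. Let $\zeta_l$ be supported in $|\omega-\omega_l|<\ell/2$ and equal to $1$ on the concentric interval of length $\ell'=(1-\epsilon)\ell$. We use the indices $m\in(2\pi/\ell')\mathbb Z$ with $|m|\le(1-\epsilon)R$. Write

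$$\Phi=\pi^{-1/2}\,\mathrm{Re}\int_0^\pi e^{ix\cdot e_\omega}\,dW(\omega),\qquad c_{lm}=\int\zeta_l(\omega)e^{im\omega}\,dW(\omega),$$

where the real and imaginary parts of $W$ are independent standard white noises.

The contributions of the intervals of length $\ell'$ to the $c_{lm}$ are independent complex Gaussians. They are also independent of the remaining contributions. Conditioning on the latter gives, for any numbers $t_{lm}$,

$$\mathbb P(|c_{lm}|\le t_{lm}\text{ for all }l,m)\le\prod_{l,m}\frac{t_{lm}^2}{2\ell'}.\tag{15}$$

We now express $c_{lm}$ through $\mu$. Use Cartesian coordinates with $x_1=x\cdot e_{\omega_l}$. Let $\tau(x_1)$ be smooth, equal to $0$ for $x_1\le-1$ and to $1$ for $x_1\ge1$. The function $F=(\nabla^2+1)(\tau\bar v_{lm})$ is supported in the strip $|x_1|\le1$, where it decays rapidly by (12). For a plane wave $U=e^{ix\cdot e_\omega}$, integration by parts in $x_1$ and Fourier inversion in $x_2$ give

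$$\int_{\mathbb R^2}UF=\int dx_1\,\tau'\!\int dx_2\,(U\partial_1\bar v_{lm}-\bar v_{lm}\partial_1U)=-4\pi i\,\zeta_l(\omega)e^{im\omega},\qquad0\le\omega<2\pi.$$

(For $\cos(\omega-\omega_l)<0$ the two terms cancel.) Consequently $\int_{\mathbb R^2}\Phi F=-2\sqrt\pi\,i\,c_{lm}$.

Put $Z=\int\Phi^2(1+r)^{-3}d^2x$. Jensen's inequality gives $\mathbb Ee^{cZ}<\infty$, so $\mathbb P(Z>R^2)\le Ce^{-cR^2}$. Assume that $Z\le R^2$ and that there is a circuit. Then (2) with $w=1$ and the Cauchy–Schwarz inequality give $|\mu|\le CR^{7/2}$.

On the part of the strip outside $\Omega$ we have $r\ge R-C$ and $|r\sin(\theta-\omega)-m|\ge\epsilon r/2$ throughout the window. So by (12) this part contributes $O(e^{-cR^{2/3}})$ to $\int\Phi F$. For the part inside $\Omega$, (2) and (3) give two expressions:

$$\sigma\int_\Omega\Phi F=\int\tau\,\bar v_{lm}\,d\mu=-\int(1-\tau)\,\bar v_{lm}\,d\mu.$$

Up to negligible errors, only points satisfying (13) contribute. At these points $|\sin(\theta-\omega_l)|\le1-\epsilon/2$, and so $|x_1|>1$. The first integral therefore involves only angles near $\omega_l+\arcsin(m/R)$, and the second only angles near $\omega_l+\pi-\arcsin(m/R)$. For large $L$, the weight $\lambda$ varies by less than $\epsilon$ over each of these two sets of angles.

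Apply (14) at the end of the chord where $\lambda$ is larger. For large $R$ we obtain

$$|c_{lm}|\le e^{-\sqrt R(M_{lm}-3\epsilon)}\qquad\text{for all }l,m.$$

By (15), the logarithm of the probability of this event is at most $-2\sqrt R\sum_{l,m}(M_{lm}-3\epsilon)+O(R)$. This is again a Riemann sum for (11), and the same limits finish the proof. ∎

### 4.3. The scaling laws

Equip the circle with the degenerate metric $s(\theta)|d\theta|$, where

$$s=\sqrt{2(b-d)_+}.$$

Let $\phi(\theta)$ be the distance from $\theta$ to the set $\{b<d\}$. Let $\phi_*(\theta)$ be the distance from $\theta$ to the complement of $E=\{d<b<\pi-d\}$.

**Theorem 2.** *Let $0<d<\pi/2$ and $|b_-|\le\pi/2$, and let $R\to\infty$ through the zeros of $J_0$.*

*(a) If $|b_-|>d$, then $P_1=0$ for all large $R$.*

*(b) If $-d<b_-\le b_+<d$, then $e^{-CR}\le P_1\le e^{-cR}$ for all large $R$.*

*(c) If $|b_-|<d<b_+$, then*

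$$-I[\phi]\le\liminf\frac{\log P_1}{R^{3/2}}\le\limsup\frac{\log P_1}{R^{3/2}}\le-I[\phi_*]<0.$$

*If moreover $b_+<\pi-d$ and $d$ is not a local minimum value of $b$, then $\phi_*=\phi$, and*

$$\log P_1=-\big(I[\phi]+o(1)\big)R^{3/2}.$$

*Proof of (a).* Use (9) with $\sqrt{2(b-b_-)}$ in place of $s$, starting from a minimum of $b$. Then $D_\psi$ is as close to the constant $b_-$ as we wish. For $|u|\le d$, the function $\sin(u+b_-)$ has constant sign and is bounded away from zero. By (8), $V_\psi$ has no zero in $T$ for large $R$, and Proposition 1 applies.

*Proof of (b).* For $\psi=0$, (8) gives $\pm V_0\ge c$ on the walls $u=\pm d$. The lower bound follows from (5) and (6).

For the upper bound, note that on $T$

$$\cos(r-R)\cos p+\sin(r-R)\sin p=\cos u\ge\cos d>0.$$

Approximate $\cos p$ and $\sin p$ by trigonometric polynomials of a fixed degree $m_0$. For fixed $m$, the Bessel solutions with Cauchy data $(1,0)$ and $(0,1)$ at $R$ equal $\cos(r-R)+o(1)$ and $\sin(r-R)+o(1)$ on $T$. Also, $J_m(R)$ and $J_m'(R)$ are $O(R^{-1/2})$. So (4) gives

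$$|\mu|\le C\sqrt R\sum_{|m|\le m_0}|A_m|.$$

Take $j=R$ in Lemma 1 and fix $t>0$. A circuit implies that $\sum_{|m|\le m_0}|A_m|>t\sqrt R$ or that $\sum_l|f_l|\le CtN$. For small $t$, both events have probability at most $e^{-cR}$.

*Proof of (c), lower bound.* Choose finitely many points $\theta_i$ in $\{b<d\}$, and choose $d'<d$ larger than $|b_-|$ and all the $b(\theta_i)$. Let $\psi_i$ be given by (9), starting from $\theta_i$, with $\sqrt{2(b-d')_+}$ in place of $s$. Then $D_{\psi_i}=\min(b,d')$. So $|D_{\psi_i}|<d$ everywhere, also after passing to a sufficiently high Fejér mean.

By (8), the function $h=\sum_iV_{\psi_i}$ satisfies

$$\pm h\ge ce^{-\sqrt R\lambda(\theta)}\ \text{ on }u=\pm d,\qquad\lambda=\min_i\psi_i.$$

Moreover $\|h\|^2=O(R)$. Hence (5) and Lemma 3 give $\liminf R^{-3/2}\log P_1\ge-I[\lambda]$. Now let $d'\uparrow d$ and let the $\theta_i$ become dense in $\{b<d\}$. Then $\lambda\to\phi$ uniformly.

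*Proof of (c), upper bound.* By Lemma 4 it suffices to verify (14) for $\lambda=\phi_*$. Fix $\epsilon>0$ and a point $\theta_0$ with $\phi_*(\theta_0)>\epsilon$. Let $B$ be the closed arc of points within distance $\phi_*(\theta_0)-\epsilon$ of $\theta_0$. Then $B\subset E$.

Truncate the distance from $\theta_0$ at the value $\phi_*(\theta_0)-\epsilon$, multiply it by a constant slightly below one, and take a high Fejér mean. This gives a trigonometric polynomial $\psi$ with

$$\psi(\theta_0)<\epsilon,\qquad|\psi'|<s\ \text{ on }B,\qquad\psi>\phi_*(\theta_0)-2\epsilon\ \text{ off }B.$$

On $B$ we have $d<D_\psi\le b<\pi-d$, and so $\sin(u+D_\psi)\ge c$ for $|u|\le d$. Each term of (8) is therefore positive if $\vartheta\in B$, and is $O(e^{-\sqrt R(\phi_*(\theta_0)-2\epsilon)})$ otherwise. On a small neighbourhood $U$ of $\theta_0$, the term $\vartheta=\theta$ is at least $ce^{-\epsilon\sqrt R}$. Since $\int V_\psi\,d\mu=0$, it follows that

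$$\mu\{\theta\in U\}\le Ce^{-\sqrt R(\phi_*(\theta_0)-3\epsilon)}\,|\mu|.$$

This bound holds trivially when $\phi_*(\theta_0)\le\epsilon$. Shrink $U$ so that $\phi_*\le\phi_*(\theta_0)+\epsilon$ on it, and cover the circle by finitely many such sets. We get $\int e^{\sqrt R\phi_*}d\mu\le Ce^{4\epsilon\sqrt R}|\mu|$. As $\epsilon$ is arbitrary, (14) follows.

Finally, $E$ is open and nonempty, so $I[\phi_*]>0$. Under the additional hypotheses of (c), the complement of $E$ is $\{b\le d\}$, which is the closure of $\{b<d\}$. Hence $\phi_*=\phi$. ∎

The condition $|b_-|\le\pi/2$ is only a normalization, because consecutive zeros of $J_0$ differ by $\pi+o(1)$.

The exponent $3/2$ has a simple meaning. A wave which runs along a diameter closes up in phase only in the directions where $|b|<d$. The flux cannot change sign along the circuit, so it must decay away from these directions like a tunnelling amplitude $e^{-\sqrt R\phi}$. About $2R$ real degrees of freedom are then suppressed, each at a cost of order $\sqrt R$. Each of them belongs to a chord and is constrained by the more demanding of its two ends. This is why (10) is not a local integral along the curve.

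As an example take $p=\alpha\cos^2\theta$ with $0<\alpha<\pi$. Up to $O(1/R)$, the reference curve is the ellipse with semi-axes $R$ and $R+\alpha$. As $d\to0$ we have $\phi\to\sqrt{2\alpha}\,(1-|\sin\theta|)$. By Crofton's formula, the chords which meet one of two opposite arcs of half-angle $\beta$ have $d\omega\,dt$-measure $4(\beta+\sin\beta+\cos\beta-1)$. Integrating over the level sets of $\phi$ in (11) gives

$$\lim_{d\to0}\ \lim_{R\to\infty}\frac{\log P_1}{R^{3/2}}=-3\Big(1-\frac2\pi\Big)\sqrt{2\alpha}.$$

## 5. The short-range case

None of these effects occurs for the correlation function $G_0$.

**Theorem 3.** *For every $p$ and every $d>0$, one has $e^{-CR}\le P_0\le e^{-cR}$ for all large $R$.*

*Proof.* Write $\Phi=q*W$, where $W$ is planar white noise and $q(x)=\pi^{-1/2}e^{-|x|^2/2}$.

For the lower bound take $h=q*g$ with $g=\operatorname{sgn}(u)\,\mathbf 1_{|u|<1}$. Then $\|h\|^2\le\int g^2=O(R)$. On the walls $u=\pm d$, the function $h$ converges uniformly to

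$$\pm\sqrt2\int_0^1\big(e^{-(d-t)^2/2}-e^{-(d+t)^2/2}\big)\,dt,$$

and the integral is positive. Now apply (5) and (6).

For the upper bound take $n=\lfloor R/\Lambda\rfloor$ equally spaced radial cross-sections $S_i$ of the tube. The discs $B_i$ of radius $\Lambda$ about their midpoints are disjoint. Put $\Phi_i=q*(\mathbf 1_{B_i}W)$ and

$$Y^2=\sum_i\sup_{S_i}|\Phi-\Phi_i|^2.$$

The mean of each summand tends to zero as $\Lambda\to\infty$. The events $\{\Phi_i>1\text{ on }S_i\}$ are independent. For large $\Lambda$ each has probability at least some $\rho>0$ which does not depend on $\Lambda$. Fix $\Lambda$ so large that also $\mathbb EY^2\le\rho n/8$.

Except with probability $e^{-cn}$, at least $\rho n/2$ of these events occur. A circuit crosses every $S_i$, so it then forces $Y^2\ge\rho n/2$. Thus $Y$ exceeds its mean by at least $c\sqrt n$.

The sum $\sum_i\sup_{x\in S_i}q(x-z)$ is bounded uniformly in $z$ and $R$. By the Cauchy–Schwarz inequality, $Y$ is therefore a Lipschitz function of $W$ with a constant independent of $R$. Gaussian concentration [14] gives $\mathbb P(Y\ge\mathbb EY+t)\le e^{-ct^2}$, which completes the proof. ∎

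## 6. Conclusion

The probability that a nodal line follows a prescribed curve does distinguish monochromatic random waves from the short-range field. The short-range field obeys a perimeter law for every bounded deformation of a circle. Random waves forbid the shape unless its minimal width is quantized. They obey a perimeter law only if the width is constant to within the tolerance of the tube, and otherwise the logarithm of the probability is of order $-R^{3/2}$. The circles examined in [6] have constant width, so they cannot display this exponent.

These results concern tubes narrower than half a wavelength. They do not contradict the Bogomolny–Schmit conjecture, which concerns typical large-scale geometry. We have not treated the borderline cases $|b_-|=d$ and $b_+=d$, and for $b_+\ge\pi-d$ we have only bracketed the coefficient of $R^{3/2}$. The decay rate for dilations of a fixed non-circular curve remains open.
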